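\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\SL}{SL}
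\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IA}{IA}

\begin{document}

\title[Families of abelian subgroups of $\Out(F_n)$]{Classifying spaces for families of abelian subgroups of $\Out(F_n)$ and $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calF_k$ be the family of virtually abelian subgroups of rank at most $k$. For all $n\ge2$ and $k\ge0$ we determine the minimal dimension of a classifying space of $\Out(F_n)$ and of $\Aut(F_n)$ for $\calF_k$. It equals $d+\min\{k,d\}$, where $d$ is the virtual cohomological dimension. In particular, the dimension of $\Out(F_n)$ for its amenable subgroups is $4n-6$. Together with a similar computation for the outer automorphism group of the right-angled Artin group on a string of diamonds, this answers both parts of a question of Le\'on \'Alvarez. The main step is a sharp bound for Weyl groups: if $A$ is a normal virtually abelian subgroup of rank $r$ in a subgroup $N$ of $\Out(F_n)$, then $N/A$ has proper geometric dimension at most $2n-3-r$.
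\end{abstract}
\maketitle

\section{Introduction}

A \emph{family} $\calF$ of subgroups of a group $G$ is a non-empty set of subgroups that contains all conjugates and all subgroups of its members. A \emph{model for $E_\calF G$} is a $G$-CW-complex whose isotropy groups lie in $\calF$ and in which every member of $\calF$ has a contractible fixed set. The least dimension of a model is the \emph{geometric dimension} $\gd_\calF(G)$. It is bounded below by the Bredon cohomological dimension $\cd_\calF(G)$.

For $k\ge0$ let $\calF_k$ consist of the subgroups that are virtually $\Z^r$ for some $r\le k$. Thus $\calF_0$ and $\calF_1$ are the families in the Baum--Connes and Farrell--Jones conjectures. We write $\underline EG$ for $E_{\calF_0}G$ and $\ugd(G)$ for $\gd_{\calF_0}(G)$.

Le\'on \'Alvarez \cite[Corollary 1.2]{Leo} proved that
\begin{equation}\label{eq:lower}
\cd_{\calF_k}(G)\ge d+k\qquad\text{if $\Z^d\le G$ and $0\le k<d$.}
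\end{equation}
Building on upper bounds from \cite{Pry,JLS}, he deduced that $\gd_{\calF_k}=\vcd+k$ for braid groups and right-angled Artin groups whenever $k<\vcd$. For outer automorphism groups he obtained only the lower bound, and he asked the following.

\begin{question}[{\cite[Question 2]{Leo}}]
Is $\gd_{\calF_k}(\Out(F_n))\le 2n-3+k$ for $0\le k<2n-3$? If $\Lambda$ is a string of $s$ diamonds and $A_\Lambda$ is its right-angled Artin group, is $\gd_{\calF_k}(\Out(A_\Lambda))\le 4s-1+k$ for $0\le k<4s-1$?
\end{question}

For $\Out(F_n)$ the case $k=0$ is settled by the spine of Outer space \cite{CV,KV}. The closest earlier work is that of Guerch, Hughes and S\'anchez Salda\~na \cite{GHS}. They showed that the level $3$ congruence subgroup $\IA_n(3)$ has $\calF_1$-dimension $2n-2$, and deduced that $\gd_{\calF_1}(\Out(F_n))$ is finite. We know of no earlier upper bound that covers $k\ge2$. No formal argument can give one of the expected size, since $\gd_{\calF_1}-\ugd$ takes arbitrarily large values even among linear groups of type $F$ \cite{DP}.

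We answer both parts of the question affirmatively, and for $\Out(F_n)$ we also compute the dimension for all remaining values of $k$.

\subsection*{The $\calF_k$-dimension of $\Out(F_n)$ and $\Aut(F_n)$}
Recall that $\vcd(\Out(F_n))=2n-3$ and $\vcd(\Aut(F_n))=2n-2$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $G$ be a subgroup of finite index in $\Out(F_n)$ or in $\Aut(F_n)$, and put $d=\vcd(G)$. Then for every $k\ge0$
\[\gd_{\calF_k}(G)=\cd_{\calF_k}(G)=d+\min\{k,d\}.\]
\end{theorem}

By the Tits alternative, for $k\ge d$ the family $\calF_k$ consists of all amenable subgroups. So the dimension for amenable subgroups is $4n-6$ for $\Out(F_n)$ and $4n-4$ for $\Aut(F_n)$. In this range the lower bound cannot come from an abelian subgroup, and we obtain it from an explicit cycle.

\subsection*{The proper dimension of Weyl groups}
The upper bound rests on the following theorem.

\begin{theorem}\label{thm:weyl}
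Let $n\ge2$, let $N$ be any subgroup of $\Out(F_n)$, and let $A$ be a normal subgroup of $N$ that is virtually $\Z^r$. Then
\[\ugd(N/A)\le 2n-3-r.\]
\end{theorem}

The bound is attained for every $r$, with $N\cong\Z^{2n-3}$. The difficulty lies in the finite subgroups of $N/A$. They come from roots of elements of $A$ and need not lift to finite subgroups of $\Out(F_n)$, so they need not fix a point of Outer space.

We argue by induction on $n$. If $A$ virtually fixes a free splitting, then $N/A$ acts on a complex of such splittings in which every finite subgroup has a contractible fixed set. Otherwise $N$ preserves a proper free factor system and acts on it with virtually abelian kernel. In both cases an Euler characteristic count gives the exact bound.

\subsection*{The $\calF_k$-dimension for strings of diamonds}

\begin{theorem}\label{thm:diamonds}
Let $\Lambda$ be a string of $s\ge2$ diamonds. Then $\gd_{\calF_k}(\Out(A_\Lambda))\le 4s-1+k$ for every $k\ge0$, and for $0\le k<4s-1$
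\[\gd_{\calF_k}(\Out(A_\Lambda))=\cd_{\calF_k}(\Out(A_\Lambda))=4s-1+k.\]
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the results that we quote. In Section \ref{sec:weyl} we bound the $\calF_k$-dimension of a group by the dimensions of its Weyl groups, and study how the latter behave in extensions. Section \ref{sec:out} proves Theorem \ref{thm:weyl}. In Section \ref{sec:app} we construct the cycle mentioned above and deduce Theorems \ref{thm:main} and \ref{thm:diamonds}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \emph{virtually abelian} means virtually $\Z^r$ for some finite $r$, called the rank. Neither $\gd_{\calF_k}$ nor $\cd_{\calF_k}$ increases on passing to a subgroup.

\subsection*{Proper actions}
A virtually abelian group of rank $r$ has $\ugd=r$. A virtually free group, finitely generated or not, has $\ugd\le1$ \cite[Theorem IV.1.6]{DD}. Dividing by a finite normal subgroup does not change $\ugd$. Hence $\ugd(N/A)$ is unchanged if $A$ is replaced by a subgroup of finite index that is normal in $N$.

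We use the following \emph{replacement principle}; see \cite[proof of Theorem 3.1]{Luc} and \cite[Proposition 5.1]{LW}. Suppose that a $G$-CW-complex is built by attaching spaces $G\times_{G_\sigma}(D^j\times E_\sigma)$ along $G\times_{G_\sigma}(S^{j-1}\times E_\sigma)$, in order of increasing $j$. Then each $E_\sigma$ may be replaced by any $G_\sigma$-homotopy equivalent complex without changing the $G$-homotopy type. Applied to $X\times\underline EG$, it gives part (a) below, of which (b) is a special case.

\begin{lemma}\label{lem:cells}\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is a $G$-CW-complex in which every finite subgroup has a contractible fixed set, then $\ugd(G)\le\sup_\sigma(\dim\sigma+\ugd(G_\sigma))$, where $\sigma$ runs over the cells of $X$.
\item[(b)] If $\pi\colon G\to Q$ is a homomorphism, then $\ugd(G)\le\ugd(Q)+\sup_H\ugd(\pi^{-1}(H))$, where $H$ runs over the finite subgroups of $Q$.
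\end{enumerate}
\end{lemma}

\subsection*{Free splittings}
Let $F=F_n$ with $n\ge2$. We identify $F$ with $\Inn(F)$, and write $\widetilde H\le\Aut(F)$ for the preimage of $H\le\Out(F)$.

A \emph{free splitting} is a minimal simplicial $F$-tree $T$, not a point, with trivial edge stabilizers. We erase all vertices of valence two. A group $H\le\Out(F)$ \emph{fixes} $T$ if the action of $F$ extends to $\widetilde H$; the extension is then unique. If $\widetilde H$ acts on a tree and $F$ acts with trivial edge stabilizers and no global fixed point, then the minimal $F$-subtree is a free splitting fixed by $H$.

A \emph{free factor system} is a set $\calB=\{[B_1],\dots,[B_p]\}$ of conjugacy classes of non-trivial subgroups with $F=B_1*\dots*B_p*F'$. We allow $p=0$, and call $\calB$ \emph{proper} if $\calB\ne\{[F]\}$. Write $\calB\le\calB'$ if every factor of $\calB$ is conjugate into a factor of $\calB'$. Chains in this order have bounded length. The non-trivial vertex groups of a free splitting form a proper free factor system.

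For proper $\calB$, the \emph{spine} $\calK(\calB)$ is the order complex of the poset of free splittings with system $\calB$, ordered by collapse. Let $|T|$ be the number of vertices of the graph $T/F$. A proper collapse within this poset contracts a non-trivial forest in $T/F$, so
\begin{equation}\label{eq:dim}
\dim\sigma\le|T|-1\qquad\text{if $T$ is the largest tree of a simplex $\sigma$ of $\calK(\calB)$.}
\end{equation}

\begin{theorem}[{Guirardel--Levitt \cite[Sections 6 and 8]{GL}}]\label{thm:GL}
If $V\le\Out(F)$ is finitely generated and preserves $\calB$, then $\calK(\calB)^V$ is empty or contractible. In particular $\calK(\calB)$ is contractible.
\end{theorem}

For a vertex $v$ of $T/F$, let $G_v$ be its group, $n_v$ the rank of $G_v$, and $\nu_v$ its valence. The \emph{twist group} $\Tw(T)$ consists of the elements of $\Stab(T)\le\Out(F)$ that act trivially on $T/F$ and induce the trivial outer automorphism of each $G_v$. By \cite[Sections 2--4]{Lev},
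\begin{equation}\label{eq:twist}
\Tw(T)\cong\prod_{n_v=1}\Z^{\nu_v-1}\times\prod_{n_v\ge2}G_v^{\,\nu_v}.
\end{equation}
Each non-abelian factor corresponds to an orbit of pairs $(e,x)$, where $x$ is an endpoint of an edge $e$ of $T$. The coordinate of $\phi$ in this factor is the inner automorphism of $G_x$ induced by the lift of $\phi$ that fixes $e$.

Let $t(T)$ be the number of infinite cyclic or free factors in \eqref{eq:twist}, and put $\delta(j)=\max\{2j-3,0\}$. Computing the Euler characteristic of $F$ gives $\sum_v(2n_v-2+\nu_v)=2n-2$. Since $\nu_v\ge3$ when $n_v=0$, we get
\begin{equation}\label{eq:euler}
t(T)+\sum_{n_v\ge1}\delta(n_v)=\sum_{n_v\ge1}(2n_v-3+\nu_v)\le 2n-2-|T|.
\end{equation}

We will produce invariant splittings with the structure tree theorem.

\begin{theorem}[{Dicks--Dunwoody \cite[Theorem II.2.20]{DD}, see also \cite{Dun}}]\label{thm:DD}
Let $X$ be a connected graph and $\kappa\ge1$. There are a tree $T'$ with an action of $\Aut(X)$ and an equivariant map $f$ from the vertices of $X$ to those of $T'$ with the following properties.
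\begin{enumerate}
\item[(a)] For each edge of $T'$, the preimages of its two sides are non-empty and are joined by only finitely many edges of $X$.
\item[(b)] Every set of vertices of $X$ that is joined to its complement by at most $\kappa$ edges is a finite Boolean combination of such preimages.
\end{enumerate}
\end{theorem}

\subsection*{Subgroups of $\Out(F_n)$}

\begin{theorem}\label{thm:basic}\leavevmode
\begin{enumerate}
\item[(a)] \cite{CV,KV} $\ugd(\Out(F))=\vcd(\Out(F))=2n-3$.
\item[(b)] \cite{BFH1,BFH2} A subgroup of $\Out(F)$ with no non-abelian free subgroup is virtually abelian, and in particular finitely generated.
\item[(c)] \cite{Gue} The finite index normal subgroup $\IA_n(3)$ has unique roots: if $\phi^j=\psi^j$ with $j\ge1$, then $\phi=\psi$.
\end{enumerate}
\end{theorem}

A proper system $\calB$ is \emph{sporadic} if $F=B_1*B_2$ with $p=2$, or $F=B_1*\Z$ with $p=1$. Its stabilizer then fixes the corresponding one-edge splitting. Let $\Out^0(F;\calB)$ be the group preserving each $[B_j]$. An element of this group is \emph{fully irreducible} if none of its non-zero powers preserves a proper system strictly larger than $\calB$. The \emph{relative free factor graph} of \cite{GH1} is a hyperbolic $\Out^0(F;\calB)$-graph whose vertices are the free splittings in which every $B_j$ is elliptic.

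\begin{theorem}\label{thm:iwip}
Let $\calB$ be proper and not sporadic.
\begin{enumerate}
\item[(a)] \cite[Theorem 1]{GH1} Every subgroup of $\Out^0(F;\calB)$, finitely generated or not, either contains a fully irreducible element or virtually preserves a proper system strictly larger than $\calB$.
\item[(b)] \cite{GH1} An element is fully irreducible if and only if it is loxodromic on the relative free factor graph.
\item[(c)] \cite[Section 8]{FMS} If $\psi$ is fully irreducible, then its centralizer in $\Out^0(F;\calB)$ has a subgroup of finite index of the form $D\times\langle\psi\rangle$, where $D$ fixes a vertex of $\calK(\calB)$.
\end{enumerate}
\end{theorem}

Part (a) extends a theorem of Handel and Mosher. Part (c) is proved in \cite{FMS} for all relatively irreducible elements of exponential growth; a fully irreducible $\psi$ has exponential growth because, by (b), it fixes no vertex of $\calK(\calB)$. It follows from the main theorem of that paper: the train track trees of $\psi$ give finitely many $\langle\psi\rangle$-orbits of vertices of $\calK(\calB)$, and the centralizer permutes these orbits.

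\section{Weyl groups and the $\calF_k$-dimension}\label{sec:weyl}

\begin{definition}
The \emph{Weyl dimension} of a group $G$ is
\[w(G)=\sup\{\ugd(N/A)+\rank A\mid A\trianglelefteq N\le G,\ A\text{ virtually abelian}\}.\]
\end{definition}

It does not increase on passing to subgroups, and it bounds both $\ugd(G)$ and the ranks of the virtually abelian subgroups of $G$. A virtually free group has $w\le1$. Theorem \ref{thm:weyl} says that $w(\Out(F_n))\le2n-3$.

\subsection*{Extensions}

\begin{lemma}\label{lem:product}
Let $G$ act on a finite set $I$ with stabilizers $G_i$. Let $L_i\trianglelefteq G_i$ satisfy $gL_ig^{-1}=L_{gi}$ for all $g\in G$, and put $K=\bigcap_iL_i$. Then $w(G/K)\le\sum_{i\in I}w(G_i/L_i)$.
\end{lemma}

\begin{proof}
We may assume $K=1$. Let $A\trianglelefteq N\le G$ with $A$ virtually abelian of rank $r$. Shrinking $A$, assume that it acts trivially on $I$. Let $A_i\trianglelefteq N_i$ be the images of $A$ and $N\cap G_i$ in $G_i/L_i$, and put $r_i=\rank A_i$.

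We use Serre's coinduction \cite[VIII.3]{Bro}. For one $i$ in each $N$-orbit choose a simplicial model $X_i$ for $\underline E(N_i/A_i)$ of dimension at most $w(G_i/L_i)-r_i$, and transport it along the orbit. Then $N/A$ acts on $X=\prod_{i\in I}X_i$, which becomes an equivariant CW-complex after barycentric subdivision. If $V/A$ is finite, then $X^V$ is a product of spaces $X_i^{V\cap G_i}$, one for each $V$-orbit in $I$. So it is contractible.

The stabilizer in $N$ of a point of $X$ has a subgroup of finite index that maps into $A_i$ for every $i$, and hence embeds in $\prod_iA_i$. So the stabilizers in $N/A$ are virtually abelian of rank at most $\sum_ir_i-r$. By Lemma \ref{lem:cells}(a), $\ugd(N/A)\le\sum_iw(G_i/L_i)-r$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $K\trianglelefteq G$. Suppose that either
\begin{enumerate}
\item[(a)] $K$ is virtually abelian of rank $m$, or
\item[(b)] $K$ is a direct product of $m$ free groups that are permuted by conjugation in $G$.
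\end{enumerate}
Then $w(G)\le w(G/K)+m$.
\end{lemma}

\begin{proof}
Let $A\trianglelefteq N\le G$ with $A$ virtually abelian of rank $r$. Put $K'=N\cap K$ and $r'=\rank(A\cap K)$. The image of $A$ in $G/K$ has rank $r-r'$, and the kernel of $N/A\to NK/AK$ is $AK'/A\cong K'/(A\cap K)$. By Lemma \ref{lem:cells}(b) it suffices to show that
\[\ugd(P/A)\le m-r'\]
whenever $P\le N$ contains $AK'$ with finite index. This is clear in case (a).

In case (b), let $p_1,\dots,p_m$ be the projections of $K$ to its factors, and let $I$ be the set of $h$ for which $p_h(K')$ is non-abelian. The group $Z=K'\cap\bigcap_{h\in I}\ker p_h$ is normal in $N$ and free abelian of rank at most $m-|I|$. It contains $A\cap K$, because a non-abelian free group has no non-trivial virtually abelian normal subgroup.

Therefore $P/AZ$ contains $K'/Z$ as a normal subgroup of finite index. It permutes the subgroups $(K'\cap\ker p_h)/Z$, $h\in I$. These have trivial intersection, and the quotient of $K'/Z$ by each of them is free. Apply Lemma \ref{lem:product} to the conjugation action on this set of at most $|I|$ subgroups. It gives $\ugd(P/AZ)\le|I|$. The kernel $AZ/A\cong Z/(A\cap K)$ of $P/A\to P/AZ$ is virtually abelian of rank at most $m-|I|-r'$, so Lemma \ref{lem:cells}(b) finishes the proof.
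\end{proof}

\subsection*{A model built from flags}
Say that $G$ satisfies \emph{condition (R)} if it has a normal subgroup $G_0$ of finite index in which roots are unique and abelian subgroups are finitely generated. The condition passes to subgroups, finite direct products and overgroups of finite index. By Theorem \ref{thm:basic} it holds for $\Out(F_n)$, and hence for $\Aut(F_n)\le\Out(F_{n+1})$.

\begin{lemma}\label{lem:comm}
If $G$ satisfies (R), then every commensurability class $\alpha$ of virtually abelian subgroups has a member $A_\alpha$ that is normalized by the stabilizer of $\alpha$ in $G$.
\end{lemma}

\begin{proof}
Choose an abelian member $A\le G_0$ of $\alpha$, and let $A_\alpha$ be the set of elements of $G_0$ with a positive power in $A$. It depends only on $\alpha$. If $g,h\in G_0$ and $h$ commutes with $g^j$ for some $j\ge1$, then $(hgh^{-1})^j=g^j$, so $h$ commutes with $g$. Hence $A_\alpha$ is an abelian subgroup. It is finitely generated, so it contains $A$ with finite index.
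\end{proof}

The next proof performs the construction of L\"uck and Weiermann \cite{LW} for all ranks at once. Weyl groups were used for the same purpose, one rank at a time, in \cite{Pry,JLS,GHS}.

\begin{theorem}\label{thm:flag}
If $G$ satisfies (R), then $\gd_{\calF_k}(G)\le w(G)+\min\{k,w(G)\}$ for all $k\ge0$.
\end{theorem}

\begin{proof}
Let $\calP$ be the poset of commensurability classes $[H]$ of subgroups $H\in\calF_k$, ordered by virtual inclusion. Rank is strictly increasing on $\calP$, so its order complex $|\calP|$ has dimension at most $\min\{k,w(G)\}$.

Let $E$ be the full simplex on the $G$-set $\bigsqcup_{H\in\calF_k}G/H$, barycentrically subdivided. For $\alpha\in\calP$ let $E_\alpha$ be the face spanned by the cosets whose stabilizer has class at most $\alpha$. A subgroup $H$ that fixes a point of $E_\alpha$ virtually fixes one of these cosets, so $H\in\calF_k$ and $[H]\le\alpha$. Conversely, if $H$ preserves $\alpha$ and $[H]\le\alpha$, then $E_\alpha^H$ is convex and contains the coset $H$. Put
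\[X=\bigcup_\sigma\ \sigma\times E_{\min\sigma}\subseteq|\calP|\times E,\]
where $\sigma$ runs over the simplices of $|\calP|$. The isotropy groups of $X$ lie in $\calF_k$. For $H\in\calF_k$, the set $X^H$ retracts linearly onto a copy of the order complex of $\{\alpha\in\calP^H\mid\alpha\ge[H]\}$, which is a cone with apex $[H]$. Thus $X$ is a model for $E_{\calF_k}G$.

Let $\sigma$ be a simplex and $\alpha=\min\sigma$. The group $A=A_\alpha\cap G_\sigma$ is normal in $G_\sigma$. It has finite index in $A_\alpha$, because $A_\alpha$ is virtually contained in a representative of each vertex of $\sigma$. A subgroup of $G_\sigma$ has class at most $\alpha$ exactly when its image in $G_\sigma/A$ is finite. So $E_\alpha$ is $G_\sigma$-homotopy equivalent to $\underline E(G_\sigma/A)$, which has a model of dimension at most $w(G)-\rank\alpha$. The replacement principle now gives the bound.
\end{proof}

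The same model computes the top homology. A \emph{flag of length $j$} is a chain $\sigma=(\alpha_1<\dots<\alpha_j)$ of classes of infinite virtually abelian subgroups. Given $d\ge1$, let $C_j$ be the space of $G$-coinvariants of $\bigoplus_\sigma H_d(G_\sigma;\Q)$, the sum being over all flags of length $j$. Define $\partial=\sum_{i=1}^d(-1)^i\partial_i\colon C_d\to C_{d-1}$, where $\partial_i$ omits $\alpha_i$ and is induced by the inclusion of stabilizers.

\begin{proposition}\label{prop:top}
If $G$ satisfies (R) and $w(G)\le d$, then $H_{2d}(E_{\calF_d}G/G;\Q)\cong\ker\partial$.
\end{proposition}

\begin{proof}
Take $k=d$ above and filter $X/G$ by the skeleta of $|\calP|$. The resulting spectral sequence has $E^1_{j,q}=\bigoplus_\sigma H_q(E_{\min\sigma}/G_\sigma;\Q)$, summed over the orbits of $j$-simplices. A summand vanishes unless $j\le d$ and $q\le d-\rank(\min\sigma)$. So the homology in degree $2d$ is the kernel of $E^1_{d,d}\to E^1_{d-1,d}$. Only simplices with $\min\sigma=[1]$ contribute to the row $q=d$. For them $E_{\min\sigma}$ is a model for $\underline EG_\sigma$, and the summand is $H_d(G_\sigma;\Q)$.
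\end{proof}

\section{The Weyl dimension of $\Out(F_n)$}\label{sec:out}

In this section we prove Theorem \ref{thm:weyl}. Lemmas \ref{lem:least} and \ref{lem:realize} deal with abelian subgroups that virtually fix a free splitting, and Lemmas \ref{lem:twists} and \ref{lem:derived} with those that do not.

For a non-empty proper system $\calB$, let $\Omega$ be the set of all conjugates of the $B_j$. In any tree $T$ of $\calK(\calB)$ we identify $\Omega$ with the set of vertices with non-trivial stabilizer. All other vertices have finite valence.

\subsection*{Invariant free splittings}
The first lemma is due to Guirardel and Horbez \cite[Proposition 6.2]{GH2}. We include a proof of the form that we need.

\begin{lemma}\label{lem:least}
Suppose that $H\le\Out(F)$ fixes a free splitting. Among the systems of the free splittings fixed by $H$ there is a least one, $\calB(H)$. It is preserved by the normalizer of $H$, and it is non-empty if $H$ is infinite.
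\end{lemma}

\begin{proof}
Let $H$ fix $T_1$ and $T_2$. We first show that the stabilizer in $\widetilde H$ of an edge $e$ of $T_1$ fixes a point of $T_2$.

Each edge of $T_i$ divides an $F$-orbit in $T_i$, and hence $F$ itself, into two parts that are joined by only finitely many edges of the Cayley tree. This gives a partition of $\partial F$ into two non-empty clopen sets, and the assignment is $\widetilde H$-equivariant. Let $\{U,U'\}$ be the partition of $e$. Let $Y$ be the union of the closed edges of $T_2$ both of whose parts meet $U$, and define $Y'$ similarly from $U'$. These sets are connected. They are non-empty because any two points of $\partial F$ can be moved into a given non-empty open set by an element of $F$.

If two partitions are defined by cuts lying in disjoint finite subtrees of the Cayley tree, then a part of one misses a part of the other. Since $T_2/F$ is finite, it follows that $Y$ and $Y'$ share only finitely many edges. So the stabilizer of $e$ preserves a non-empty bounded subset of $T_2$, namely $Y\cap Y'$ or the bridge from $Y$ to $Y'$. Hence it fixes a point $x_e$, and we choose these points equivariantly.

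In $T_1\times T_2$ take the union of the sets $\{v\}\times T_2$ for the vertices $v$ of $T_1$ and the sets $e\times\{x_e\}$ for its edges $e$. This is an $\widetilde H$-invariant tree on which $F$ acts with trivial edge stabilizers, and it maps equivariantly to $T_1$ and to $T_2$. It yields a splitting fixed by $H$ whose system lies below those of $T_1$ and $T_2$. So a minimal system is the least one. The last assertion holds because points of Outer space have finite stabilizers.
\end{proof}

For finite $V$ the next lemma is the Nielsen realization theorem for free products of Hensel and Kielak \cite{HK}, whose proof also uses cuts. We need it for infinite $V$.

\begin{lemma}\label{lem:realize}
Let $\calB$ be non-empty and proper, and let $V\le\Out(F)$ be a finitely generated group preserving $\calB$. If a subgroup $A$ of finite index in $V$ fixes a vertex $T$ of $\calK(\calB)$, then $\calK(\calB)^V$ is contractible.
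\end{lemma}

\begin{proof}
By Theorem \ref{thm:GL} it is enough to find one vertex fixed by $V$. Consider the pairs $\{x,y\}\subseteq\Omega$ at distance at most $R$ in $T$ with no other point of $\Omega$ between them. They form an $\widetilde A$-invariant set with finitely many $F$-orbits. For large $R$ they are the edges of a connected graph on $\Omega$, since $F$ is finitely generated and $\Omega/F$ is finite. Let $X$ be the graph on $\Omega$ whose edges are the $\widetilde V$-translates of these pairs. It is a connected $\widetilde V$-graph, and $F$ acts freely on its edges with finitely many orbits.

Let $\kappa$ be the sum of the $T$-lengths of representatives of these orbits. As $T$ has trivial edge stabilizers, each edge of $T$ divides $\Omega$ into two sets that are joined by at most $\kappa$ edges of $X$. Let $T'$ and $f$ be given by Theorem \ref{thm:DD}. The $F$-stabilizer of an edge of $T'$ permutes a finite non-empty set of edges of $X$, so it is trivial. Each $B_j$ fixes a vertex of $X$, hence of $T'$.

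Suppose that $g\in F$ is hyperbolic in $T$ but fixes a point $y$ of $T'$. Let $x\in\Omega$. An edge on the axis of $g$ in $T$ separates $g^ix$ from $g^{-i}x$ for all large $i$. By Theorem \ref{thm:DD}(b), a single edge of $T'$ separates $g^if(x)$ from $g^{-i}f(x)$ for infinitely many $i$. That edge lies in $g^j[y,f(x)]$ for infinitely many $j\in\Z$, which is impossible as edge stabilizers are trivial.

So $F$ has the same elliptic elements in $T$ and in $T'$. The minimal $F$-subtree of $T'$ is therefore a free splitting with system $\calB$, and $V$ fixes it.
\end{proof}

The tree in the next proof is a tree of cylinders in the sense of \cite{GLc}; compare \cite[Section 6]{GH2}.

\begin{lemma}\label{lem:twists}
Let $\calB$ be non-empty and proper, let $T$ be a vertex of $\calK(\calB)$, and let $U\le\Tw(T)$ be non-abelian. If $N\le\Out(F)$ preserves $\calB$ and normalizes $U$, then $N$ fixes a free splitting.
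\end{lemma}

\begin{proof}
Call a subgroup of $\widetilde U$ a \emph{section} if it maps isomorphically onto $U$. Let $\Sigma$ be the set of sections that fix at least two elements of $\Omega$.

The group $\widetilde U$ preserves each $F$-orbit of oriented edges of $T$, so the stabilizer $U_e$ of an edge $e$ is a section. If $U_e$ fixes a vertex outside $\Omega$, then it fixes all edges at that vertex, since they lie in distinct $F$-orbits of oriented edges. By minimality both sides of $e$ meet $\Omega$, so $U_e\in\Sigma$. Conversely, a member of $\Sigma$ fixes some edge $e$ and hence equals $U_e$.

Thus the subtrees $T^S$, $S\in\Sigma$, cover $T$, and two distinct ones meet in at most one point, which lies in $\Omega$. It follows that the bipartite graph $T^*$ on $\Omega\sqcup\Sigma$, in which $x$ is joined to $S$ when $S$ fixes $x$, is a tree. Its definition involves only $U$ and $\calB$, so $\widetilde N$ acts on it.

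By \eqref{eq:twist} there is an edge $e$ with an endpoint $x\in\Omega$ such that $U_e$ acts on $G_x$ as a non-abelian group of inner automorphisms. Let $g\in F$ fix the edge $(x,U_e)$ of $T^*$. Then $g\in G_x$ and $[g,U_e]\subseteq F\cap U_e=1$. So $g$ centralizes a non-abelian subgroup of $G_x$, and $g=1$.

Now collapse all edges of $T^*$ with non-trivial $F$-stabilizer. If $x'\in\Omega$ is a second point fixed by $U_e$, then $x$ and $x'$ have distinct images, and these are the only fixed points of $G_x$ and $G_{x'}$ respectively. So $F$ has no global fixed point in the collapsed tree, which therefore yields a free splitting fixed by $N$.
\end{proof}

\begin{lemma}\label{lem:derived}
Let $A\cong\Z^r$ be normal in $N\le\Out(F)$, and suppose that no subgroup of finite index in $A$ fixes a free splitting. Then $N$ has a normal subgroup of finite index whose commutator subgroup fixes a free splitting.
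\end{lemma}

\begin{proof}
For $\phi\in N$ the solvable group $\langle A,\phi\rangle$ is virtually abelian, so a power of $\phi$ centralizes $A$. The image of $N$ in $\Aut(A)=\GL_r(\Z)$ is thus a torsion group, hence finite.

Let $\calB$ be maximal among the proper systems that are preserved by a subgroup of finite index in $N$. Choose $C\le N\cap\Out^0(F;\calB)$ of finite index in $N$ and centralizing $A$. The hypothesis on $A$ shows that $\calB$ is not sporadic. By maximality and Theorem \ref{thm:iwip}(a), $C$ contains a fully irreducible element $\psi$.

By Theorem \ref{thm:iwip}(c), a subgroup of finite index in $A$ lies in $D\times\langle\psi\rangle$, where $D$ fixes a free splitting $T$ with system $\calB$. That subgroup is not contained in $D$, so $A$ contains an element $\phi=\gamma\psi^j$ with $\gamma\in D$ and $j\ne0$. Since $\phi^iT=\psi^{ij}T$ for all $i$, Theorem \ref{thm:iwip}(b) shows that $\phi$ is fully irreducible.

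As $C$ centralizes $\phi$, a subgroup $C_1$ of finite index in $C$ lies in $D'\times\langle\phi\rangle$, where $D'$ fixes a free splitting. We may take $C_1$ normal in $N$, and $[C_1,C_1]\le D'$.
\end{proof}

\subsection*{The induction}

\begin{lemma}\label{lem:stab}
Assume that $w(\Out(F_j))\le\delta(j)$ for $1\le j<n$. Then every free splitting $T$ of $F_n$ satisfies $w(\Stab(T))\le2n-2-|T|$.
\end{lemma}

\begin{proof}
The group $\Stab(T)$ permutes the vertices $v$ of $T/F$ with $n_v\ge1$, and the stabilizer of $v$ maps to $\Out(G_v)$. Let $K$ be the intersection of the kernels of these maps. Lemma \ref{lem:product} gives $w(\Stab(T)/K)\le\sum\delta(n_v)$.

The normal subgroup $\Tw(T)$ has finite index in $K$. By \eqref{eq:twist} its centre $Z$ is free abelian and $\Tw(T)/Z$ is a direct product of non-abelian free groups. Every automorphism of such a product permutes its factors. Applying Lemma \ref{lem:kernel} to $K/\Tw(T)$, to $\Tw(T)/Z$ and to $Z$ in turn, we get $w(\Stab(T))\le\sum\delta(n_v)+t(T)$. Now use \eqref{eq:euler}.
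\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We prove $w(\Out(F_n))\le\delta(n)$ by induction on $n$. For $n=1$ the group is finite. Let $n\ge2$ and let $A\trianglelefteq N\le\Out(F)$ with $A$ of rank $r$. If $r=0$, apply Theorem \ref{thm:basic}(a). Otherwise pass to a characteristic subgroup of finite index and assume $A\cong\Z^r$.

\smallskip
\noindent\emph{Case 1: a subgroup of finite index in $A$ fixes a free splitting.}
Shrinking $A$ again, assume that $A$ itself fixes one. The system $\calB=\calB(A)$ of Lemma \ref{lem:least} is non-empty, proper and $N$-invariant. The group $N/A$ acts on $\calK(\calB)^A$. A finite subgroup $V/A$ has fixed set $\calK(\calB)^V$, which is contractible by Lemma \ref{lem:realize}.

Let $\sigma$ be a simplex of $\calK(\calB)^A$ with largest tree $T$. Then $A\trianglelefteq N_\sigma\le\Stab(T)$, so \eqref{eq:dim} and Lemma \ref{lem:stab} give
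\[\dim\sigma+\ugd(N_\sigma/A)\le(|T|-1)+(2n-2-|T|-r)=2n-3-r.\]
Lemma \ref{lem:cells}(a) completes this case.

\smallskip
\noindent\emph{Case 2: no subgroup of finite index in $A$ fixes a free splitting.}
In particular $N$ fixes none. We show that $w(N)\le2n-3$. By Lemma \ref{lem:derived} there is $H\trianglelefteq N$ that fixes a free splitting and such that $N/H$ has an abelian subgroup of finite index. If $H$ is finite, then $N$ is virtually abelian by Theorem \ref{thm:basic}(b), and $w(N)=\rank N\le2n-3$.

So let $H$ be infinite. The system $\calB=\calB(H)=\{[B_1],\dots,[B_p]\}$ is non-empty, proper and $N$-invariant, and $H$ fixes a vertex $T$ of $\calK(\calB)$. Let $K\trianglelefteq N$ consist of the elements that preserve each $[B_j]$ and induce the identity of $\Out(B_j)$. Put $\Delta=\sum_j\delta(\rank B_j)$. By Lemma \ref{lem:product} and induction, $w(N/K)\le\Delta$.

We claim that $K$ is virtually abelian. Let $q$ be the order of the automorphism group of the graph $T/F$, and let $U$ be generated by the $q$-th powers of the elements of $K\cap H$. Then $U\trianglelefteq N$ and $U\le\Tw(T)$, so $U$ is abelian by Lemma \ref{lem:twists}. The quotient $(K\cap H)/U$ has finite exponent, and $K/(K\cap H)$ embeds in $N/H$. Hence $K$ has no non-abelian free subgroup, and the claim follows from Theorem \ref{thm:basic}(b).

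Let $\Z^m$ have finite index in $K$. It acts on the contractible complex $\calK(\calB)$. The stabilizer of a simplex $\sigma$ with largest tree $T'$ is virtually contained in $\Tw(T')$, so it has rank at most $t(T')$. By \eqref{eq:dim} and \eqref{eq:euler}, $\dim\sigma+t(T')\le2n-3-\Delta$. Lemma \ref{lem:cells}(a) gives $m\le2n-3-\Delta$. Finally $w(N)\le w(N/K)+m\le2n-3$ by Lemma \ref{lem:kernel}(a).
\end{proof}

\section{Applications of Theorem \ref{thm:weyl}}\label{sec:app}

\subsection{A cycle in the top dimension}
Recall that $\Out(F_2)=\GL_2(\Z)$. For $m\ge0$ let $\Gamma_m$ be the group of $m$-tuples of automorphisms of $F_2$ that all induce the same element of $\SL_2(\Z)$, with the convention $\Gamma_0=\SL_2(\Z)$. There is an extension
\[1\to F_2^{\,m}\to\Gamma_m\to\SL_2(\Z)\to1.\]

Write $F_n=F_2*\langle x_1,\dots,x_{n-2}\rangle$. Send a tuple $(\Phi,g_1\Phi,g_1'\Phi,\dots,g_{n-2}\Phi,g'_{n-2}\Phi)$, where $g_i,g_i'\in F_2$, to the automorphism that extends $\Phi$ by $x_i\mapsto g_i^{-1}x_ig_i'$. This is an injective homomorphism, and the preimage of $\Inn(F_n)$ is the first factor of $F_2^{\,2n-3}$. Hence
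\begin{equation}\label{eq:embed}
\Gamma_{2n-3}\le\Aut(F_n),\qquad\Gamma_{2n-4}\le\Out(F_n).
\end{equation}
In particular $\Gamma_m$ satisfies (R). By Lemma \ref{lem:kernel}(b), $w(\Gamma_m)\le m+1$.

\begin{proposition}\label{prop:cycle}
Put $d=m+1$. Every subgroup $G$ of finite index in $\Gamma_m$ contains $\Z^d$ and satisfies $\cd_{\calF_d}(G)\ge2d$.
\end{proposition}

\begin{proof}
We construct a non-zero element $z\in\ker\partial$ for $\Gamma_m$. By Proposition \ref{prop:top} and transfer, it follows that $H_{2d}(E_{\calF_d}G/G;\Q)\ne0$. The dual of this space is the Bredon cohomology of $G$ with constant coefficients $\Q$, so $\cd_{\calF_d}(G)\ge2d$. Copies of $\Z^d$ appear in the construction.

\smallskip
\noindent\emph{Symbols.} For a basis $g_1,\dots,g_d$ of a subgroup isomorphic to $\Z^d$, put
\[\{g_1,\dots,g_d\}=\sum_{\pi\in S_d}(g_{\pi1}\wedge\dots\wedge g_{\pi d})\cdot\big(\langle g_{\pi1}\rangle<\langle g_{\pi1},g_{\pi2}\rangle<\dots<\langle g_{\pi1},\dots,g_{\pi d}\rangle\big)\in C_d.\]
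Here the wedge is the fundamental class of the subgroup, mapped to the homology of the stabilizer of the flag. For a basis $\bb=(b_1,\dots,b_{d-1})$ of a subgroup isomorphic to $\Z^{d-1}$ and an element $g$ of its centralizer, put
\[\{\bb\mid g\}=\sum_{\pi\in S_{d-1}}(b_{\pi1}\wedge\dots\wedge b_{\pi(d-1)}\wedge g)\cdot\big(\langle b_{\pi1}\rangle<\dots<\langle\bb\rangle\big)\in C_{d-1}.\]
This does not depend on the order of the entries of $\bb$, and it is unchanged if $\bb$ and $g$ are conjugated simultaneously. The map $g\mapsto\{\bb\mid g\}$ is a homomorphism on the centralizer of $\bb$, being induced by a cross product with $[g]\in H_1$, and it vanishes on $\langle\bb\rangle$. For $i<d$ the terms of $\partial_i\{g_1,\dots,g_d\}$ cancel in pairs, so
\begin{equation}\label{eq:boundary}
\partial\{g_1,\dots,g_d\}=(-1)^d\sum_{i=1}^d\{g_1,\dots,\widehat{g_i},\dots,g_d\mid g_i\}.
\end{equation}

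\smallskip
\noindent\emph{The chain $z$.} Let $F_2=\langle a,b\rangle$ and $c=aba^{-1}b^{-1}$. The Dehn twist $\tau\colon a\mapsto a,\ b\mapsto ba$ fixes $a$, $bab^{-1}$ and $c$. In $\Aut(F_2)$ we have
\begin{equation}\label{eq:tau}
b(a\tau)b^{-1}=\tau,\qquad b\tau b^{-1}=(ba^{-1}b^{-1})\tau.
\end{equation}
For $x\in F_2$ let $x_{[h]}\in\Gamma_m$ have $x$ in coordinate $h$ and $1$ elsewhere, and let $u_0=(\tau,\dots,\tau)$. For a sequence $J=(h_1,\dots,h_j)$ of distinct indices in $\{1,\dots,m\}$, possibly empty, put $u_i=a_{[h_1]}\cdots a_{[h_i]}u_0$ and
\[\mathbf g_J=\big(u_0,\dots,u_j;\ c_{[h]}^{-1}\ \text{for }h\notin J\big).\]
These $d$ elements are a basis of a free abelian subgroup. Define $z=\sum_J\{\mathbf g_J\}$.

\smallskip
\noindent\emph{The chain $z$ is a cycle.} The terms given by \eqref{eq:boundary} are of three kinds.

(i) Omit $u_i$ with $0<i<j$. Interchanging $h_i$ and $h_{i+1}$ gives a term with the same $\bb$ and with an omitted entry $u_i'$ satisfying $u_iu_i'=u_{i-1}u_{i+1}\in\langle\bb\rangle$. The two terms cancel.

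(ii) Fix $J$ and $h\notin J$, and let $\bb$ be $\mathbf g_J$ with $c_{[h]}^{-1}$ omitted. This omission contributes $\{\bb\mid c_{[h]}^{-1}\}$. Omitting the entry $u_{j+1}$ from $\mathbf g_{(J,h)}$ contributes $\{\bb\mid a_{[h]}u_j\}=\{\bb\mid a_{[h]}\}$. Finally omit $u_0$ from $\mathbf g_{(h,J)}$ and conjugate by $b_{[h]}$. By \eqref{eq:tau} the remaining entries become $\bb$, and the contribution is $\{\bb\mid(ba^{-1}b^{-1})_{[h]}\}$. These three terms add up to zero, because $a\cdot ba^{-1}b^{-1}\cdot c^{-1}=1$.

(iii) The only term left is $\{\bb\mid u_0\}$ with $\bb=(c_{[1]}^{-1},\dots,c_{[m]}^{-1})$. By Nielsen's theorem, an automorphism of $F_2$ of determinant $\pm1$ sends $c$ to a conjugate of $c^{\pm1}$. So the stabilizer of $c$ in $\Aut(F_2)$ is an extension of $\SL_2(\Z)$ by $\langle c\rangle$. On this stabilizer, $\Phi\mapsto\{\bb\mid(\Phi,\dots,\Phi)\}$ is a homomorphism to a rational vector space that kills $c$. It is zero, since $\SL_2(\Z)$ has finite abelianization. Hence $\{\bb\mid u_0\}=0$, and $\partial z=0$.

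\smallskip
\noindent\emph{The chain $z$ is non-zero.} Let $A=\langle\mathbf g_\emptyset\rangle$ and consider the flag
\[\sigma=\big(\langle c_{[1]}\rangle<\dots<\langle c_{[1]},\dots,c_{[m]}\rangle<A\big).\]
In any conjugate of $\sigma$, the $i$-th term for $i\le m$ lies in the product of the first $i$ factors of $F_2^{\,m}$. So exactly one summand of $z$ involves a flag conjugate to $\sigma$, and its coefficient is the image of a fundamental class of $A$.

Let $G_\sigma$ be the stabilizer of $\sigma$ in $\Gamma_m$. Each coordinate of an element of $G_\sigma$ commensurates $\langle c\rangle$ and has determinant one, so it fixes $c$. Hence $G_\sigma\cap F_2^{\,m}=\langle c_{[1]},\dots,c_{[m]}\rangle$ is central in $G_\sigma$. The image of $G_\sigma$ in $\SL_2(\Z)$ commensurates the group generated by the matrix $\bar\tau$ of $\tau$, so it lies in the abelian group $\{\pm\bar\tau^i\}$. Thus $A$ has index at most two in $G_\sigma$, and $G_\sigma$ acts unipotently on $A$. It follows that $H_d(A;\Q)\to H_d(G_\sigma;\Q)$ is an isomorphism, and $z\ne0$.
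\end{proof}

\subsection{The $\calF_k$-dimension of $\Out(F_n)$ and $\Aut(F_n)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:weyl} gives $w(\Out(F_n))\le2n-3$, and then Lemma \ref{lem:kernel}(b) gives $w(\Aut(F_n))\le2n-2$. So $w(G)\le d$. As $G$ satisfies (R), Theorem \ref{thm:flag} shows that $\gd_{\calF_k}(G)\le d+\min\{k,d\}$.

By \eqref{eq:embed}, $G$ contains a subgroup of finite index in $\Gamma_{d-1}$, to which Proposition \ref{prop:cycle} applies. For $k<d$ we get $\cd_{\calF_k}(G)\ge d+k$ from \eqref{eq:lower}. For $k\ge d$ we have $\calF_k=\calF_d$, because $w(G)\le d$, and so $\cd_{\calF_k}(G)\ge2d$.
\end{proof}

\subsection{The $\calF_k$-dimension for strings of diamonds}
The string $\Lambda$ of $s\ge2$ diamonds has vertices $v_0,\dots,v_s$ and $x_i,y_i$ for $1\le i\le s$. Each of $x_i,y_i$ is adjacent exactly to $v_{i-1}$ and $v_i$, and there are no other edges. Put $D_i=\langle x_i,y_i\rangle\cong F_2$. Let $L_i\le A_\Lambda$ be generated by the $v_j$ and $D_j$ with $j<i$. Let $R_i$ be generated by the $v_j$ with $j\ge i$ and the $D_j$ with $j>i$.

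\begin{proof}[Proof of Theorem \ref{thm:diamonds}]
By \cite{Lau}, $\Out(A_\Lambda)$ is generated by graph symmetries, inversions, transvections and partial conjugations, and the last two types generate a subgroup of finite index. Let $P_i$ be generated by the transvections and partial conjugations with multiplier $x_i$ or $y_i$, and let $Z$ be generated by those whose multiplier is some $v_i$. Inspecting $\Lambda$ gives the following descriptions.
\begin{itemize}
\item Each element of $P_i$ has a representative that preserves $D_i$ and acts on each of $L_i$ and $R_i$ as conjugation by an element of $D_i$. It therefore has one such representative that is the identity on $L_i$, and one that is the identity on $R_i$.
\item The group $Z$ is generated by $s+1$ elements: the transvections $v_0\mapsto v_0v_1$ and $v_s\mapsto v_sv_{s-1}$, and for $0<i<s$ the conjugation of $L_i$ by $v_i$. The last one is also represented by the conjugation of $R_{i+1}$ by $v_i^{-1}$.
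\end{itemize}
Say that an automorphism is supported on a set $S$ of vertices if it preserves $\langle S\rangle$ and fixes all other vertices. Two automorphisms commute if each fixes pointwise a set on which the other is supported. Choose representatives supported on opposite sides of the string, noting that $D_1$ centralizes $L_1=\langle v_0\rangle$ and $D_s$ centralizes $R_s=\langle v_s\rangle$. We find that $Z$ is abelian and that $Z,P_1,\dots,P_s$ commute with one another. Put $P=P_1\cdots P_s$. Then $ZP$ has finite index in $\Out(A_\Lambda)$.

All the generators preserve the normal closure of $\{v_0,\dots,v_s\}$, so there is a homomorphism
\[\pi\colon\Out(A_\Lambda)\to\Out(D_1*\dots*D_s)=\Out(F_{2s}).\]
It kills $Z$. Its image fixes the free splitting $T$ whose quotient graph is a path with vertex groups $D_1,\dots,D_s$, in this order.

We claim that $\pi$ is injective on $P$. For $\gamma\in P$ and an edge of $T$ at the vertex fixed by $D_i$, the lift of $\pi(\gamma)$ that fixes this edge induces an automorphism of $D_i$. On $P_j$ with $j\ne i$ these automorphisms are trivial. On $P_i$ they are the restrictions to $D_i$ of the representative that is the identity on $L_i$ (if $i>1$) and of the one that is the identity on $R_i$ (if $i<s$). These restrictions determine an element of $P_i$, which proves the claim.

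So $ZP=Z\times P$ with $P$ embedded in $\Out(F_{2s})$, and therefore $\Out(A_\Lambda)$ satisfies (R). Moreover $\ker\pi$ is virtually $Z$. By Theorem \ref{thm:weyl} and Lemmas \ref{lem:stab} and \ref{lem:kernel}(a),
\[w(\Out(A_\Lambda))\le w(\Stab(T))+(s+1)\le(4s-2-s)+(s+1)=4s-1.\]
Theorem \ref{thm:flag} gives the upper bound. The group $\Out(A_\Lambda)$ contains $\Z^{4s-1}$ by \cite[Proposition 6.5]{DW}, so \eqref{eq:lower} gives the lower bound for $k<4s-1$.
\end{proof}

\end{document}
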